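\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheoremstyle{num}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{num}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{subsubsection}\textbf{(\thesubsubsection)}\ }

\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Vo}{V^{\circ}}
\DeclareMathOperator{\Pic}{Pic}
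\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Integral Picard groups of stacks of K3 surfaces: a short proof]{Integral Picard groups of stacks of K3 surfaces of degree four, six and eight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Lorenzo proved that, in degrees $4$, $6$ and $8$, the Hodge class and two or three elliptic Noether--Lefschetz divisors form a basis of the integral Picard group of the stack of polarized K3 surfaces with rational double points. We give a short proof which treats the three degrees together and uses no modular forms.

Line bundles on the locus of complete intersections are characters of a group, which gives the generators. Invertible functions on this locus are constant, which shows that there are no relations.
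\end{abstract}
\maketitle

\section*{Introduction}

The study of line bundles on moduli stacks goes back to Mumford's work on elliptic curves \cite{Mum}. For smooth curves of genus at least three, the Hodge class freely generates the Picard group, by the results of Harer \cite{Har} and Arbarello--Cornalba \cite{AC}.

For polarized K3 surfaces one also needs Noether--Lefschetz divisors. O'Grady \cite{OG} showed that the Picard rank of the moduli space is unbounded as the degree varies. Bruinier \cite{Bru} found the dimension of the span of these divisors by means of vector-valued modular forms. They span the rational Picard group: this was conjectured in \cite{MP} and proved in \cite{BLMM}, and for geometric proofs in low degree see \cite{OG,LT,GLT}.

Let $\Mcal_{2l}$ be the stack of primitively polarized K3 surfaces of degree $2l$ with at most rational double points. Di Lorenzo, Fringuelli and Vistoli \cite{DFV} showed that over $\CC$ its \emph{integral} Picard group is free for every $l$, by a method which does not produce generators. In low degree a basis is given by the following earlier theorem, which we reprove here.

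\begin{mainthm}[Di Lorenzo \cite{DL19}]
Let $\lambda_1$ be the Hodge class \eqref{par:M} and let $\Dcal_{d,1}$ be the elliptic Noether--Lefschetz divisors \eqref{par:NL}. Over any field of characteristic zero:
\begin{itemize}
\item $\Pic(\Mcal_4)=\ZZ\lambda_1\oplus\ZZ[\Dcal_{1,1}]\oplus\ZZ[\Dcal_{2,1}]$.
\item $\Pic(\Mcal_6)=\ZZ\lambda_1\oplus\ZZ[\Dcal_{1,1}]\oplus\ZZ[\Dcal_{2,1}]\oplus\ZZ[\Dcal_{3,1}]$.
\item $\Pic(\Mcal_8)=\ZZ\lambda_1\oplus\ZZ[\Dcal_{1,1}]\oplus\ZZ[\Dcal_{2,1}]\oplus\ZZ[\Dcal_{3,1}]$.
\end{itemize}
\end{mainthm}

Like \cite{LT} and \cite{DL19}, we restrict to the open substack $\Ucal$ of complete intersections. From these papers we also take the description of $\Dcal_{3,1}$ in degree six by singular quadrics. Two things are done differently.

The first concerns independence, which is deduced in \cite{DL19} from Bruinier's rank formula. We observe that a relation among the components of $\Mcal_{2l}\setminus\Ucal$ is the divisor of an invertible function on $\Ucal$, and that a Lefschetz pencil forces any such function to be constant. So no information on the rank is needed.

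The second concerns generation. In \cite{DL19} one builds two kinds of stacks of complete intersections, from a Grassmannian and from a projective bundle, proves that their discriminants are irreducible, and determines which line bundles can be linearized. We keep the equations as part of the data instead. Then in all three degrees $\Ucal$ is the quotient of an open subset of a vector space, and its line bundles are just characters.

Computing Picard groups from characters is a standard technique, see for instance \cite{Vis,AV}. The vector space of equations already occurs in \cite{DL22}, as an auxiliary to a tower of Grassmannian bundles, in the study of Benoist's stacks of smooth complete intersections \cite{Ben}. Invertible functions occur in \cite{DFV}, where they are taken on the whole moduli space and serve to study torsion.

Apart from textbook material we use three results, all of which are also used in \cite{DL19}: the smoothness of $\Mcal_{2l}$, the irreducibility of the Noether--Lefschetz divisors, and Saint-Donat's theorems on projective models.

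\subsection*{Structure of the paper}
Section \ref{sec:ci} is about the space of equations and the group acting on it. Section \ref{sec:K3} states the three results just mentioned and determines which K3 surfaces are complete intersections. The theorem is proved in Section \ref{sec:Pic}.

Section \ref{sec:comp} is not part of the proof. It derives the divisor classes computed at the end of \cite{DL19}, and corrects one coefficient.

\subsection*{Conventions}
The base field $k$ has characteristic zero, and $l\in\{2,3,4\}$. All our stacks are of finite type and defined over $\QQ$, so we check statements about geometric points over $\CC$.

\section{Complete intersections and their equations}\label{sec:ci}

Here we define a quotient stack $[\Vo/G]$, and we find its invertible functions (Lemma \ref{lm:units}) and its line bundles (Proposition \ref{prop:char}).

\subsection{The space of equations}

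\para Put $n=l+1$ and $r=l-1$. For $l=2,3,4$ respectively, let
\[ (d_1,\dots,d_r)=(4),\quad (2,3),\quad (2,2,2), \]
so that $\sum d_i=n+1$ and $\prod d_i=2l$. Let $V$ be the affine space of column vectors $f=(f_1,\dots,f_r)$, where $f_i$ is a form of degree $d_i$ in $x_0,\dots,x_n$. Write $X_f\subset\PP^n$ for the zero scheme of $f$.

Let $\Vo\subset V$ be the set where $X_f$ is a surface with at most rational double points. It is open, because small deformations of rational double points have at most rational double points.

\para\label{par:koszul} Let $R$ be a $k$-algebra and $f\in\Vo(R)$. The Koszul complex of $f$ is a resolution of $\Ocal_{X_f}$ of length $n-2$, and $H^i(\PP^n_R,\Ocal(m))=0$ for $0<i<n$. Taking cohomology gives
\[ \bigoplus_m H^0(X_f,\Ocal(m))=R[x]/(f),\qquad H^1(X_f,\Ocal(m))=H^1(\PP^n_R,\Ical_{X_f}(m))=0. \]
It also shows that the relations among the $f_i$ in $R[x]$ are generated by the Koszul relations. These have degree $d_i+d_j$, so there is no nonzero relation of degree at most $\max d_i$.

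\begin{lm}\label{lm:units}
The complement of $\Vo$ in $V$ has codimension at least two. In particular, every invertible function on $\Vo$ is constant.
\end{lm}
\begin{proof}
Suppose that a hypersurface $\{F=0\}$ is a component of the complement. It is preserved by the connected group which rescales the $f_i$. So $F$ is homogeneous in each $f_i$, and of positive degree for some $i$.

Fix general forms $f_j$ for $j\neq i$. They cut out a smooth threefold $Y$, which is $\PP^3$ if $r=1$. Let $f_i$ vary in a Lefschetz pencil on $Y$, that is, a pencil whose members are smooth or have a single ordinary double point; a general pencil has this property \cite[\S2.1]{Voi}. Every member of the pencil gives a point of $\Vo$. But $F$ restricts to a binary form of positive degree, so it vanishes at some member. This is a contradiction.

It follows that an invertible function on $\Vo$ and its inverse both extend to polynomials on $V$. Hence they are constant.
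\end{proof}

\subsection{Changes of equations and of coordinates}

\para\label{par:G} Let $H$ be the group of invertible $r\times r$ matrices $B$ whose $(i,j)$ entry is a form of degree $d_i-d_j$. For $l=2,4$ this is $\GL_r$. For $l=3$ it consists of the matrices
\[ B=\begin{pmatrix} s&0\\ \ell&t\end{pmatrix},\qquad s,t\in\mathbb G_m,\quad \ell\text{ a linear form}. \]
The group $H\rtimes\GL_{n+1}$ acts on $V$ and on $\Vo$ by $(B,A)f=B\cdot(f\circ A^{-1})$. The elements $(\diag(z^{d_1},\dots,z^{d_r}),\,z\cdot\mathrm{Id})$ form a central subgroup $\mathbb G_m$ which acts trivially. Let $G$ be the quotient by this subgroup. There is an exact sequence
\[ 1\to H\to G\to\PGL_{n+1}\to 1. \]

A character $\psi$ of $G$ defines a line bundle $\Lcal_\psi$ on $[\Vo/G]$, through the action $g(f,a)=(gf,\psi(g)a)$ on $\Vo\times\mathbb A^1$. Its sections are the functions $F$ on $\Vo$ with $F(gf)=\psi(g)F(f)$.

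\begin{prop}\label{prop:char}
Put $\chi=\det(B)/\det(A)$, and for $l=3$ put $\delta=s^5/\det(A)^2$. Then $\Pic([\Vo/G])$ is free, with basis $\Lcal_\chi$ if $l=2,4$ and with basis $\Lcal_\chi,\Lcal_\delta$ if $l=3$.
\end{prop}
\begin{proof}
As $\Vo$ is open in an affine space, $\Pic(\Vo)=0$. So a line bundle on $[\Vo/G]$ is given by an action $g(f,a)=(gf,u(g,f)a)$, where $u$ is an invertible function on $G\times\Vo$. By Lemma \ref{lm:units} the function $u$ does not depend on $f$, and so it is a character. By the same lemma an isomorphism $\Lcal_\psi\simeq\Lcal_{\psi'}$ is multiplication by a constant, which forces $\psi=\psi'$. Thus $\Pic([\Vo/G])$ is the character group of $G$.

For $l=2,4$ the characters of $H\rtimes\GL_{n+1}$ are $\det(B)^b\det(A)^{-c}$. Such a character is trivial on the central $\mathbb G_m$ exactly when $b=c$.

For $l=3$ the characters are $s^at^b\det(A)^{-c}$, and the condition is $2a+3b=5c$. Written as $2(a-b)=5(c-b)$, this equation has the basis of solutions $(a,b,c)=(1,1,1)$ and $(5,0,2)$.
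\end{proof}

\section{Background on polarized K3 surfaces and their moduli}\label{sec:K3}

This section fixes the definitions and states the results that we quote. We use them to locate the complete intersections in $\Mcal_{2l}$ (Proposition \ref{prop:locus}); this description is classical, see \cite{SD,LT}.

\subsection{The stack and its divisors}

\para\label{par:M} An object of $\Mcal_{2l}$ over $S$ is a pair $(\pi\colon X\to S,\sigma)$. Here $\pi$ is a proper flat family of K3 surfaces with at most rational double points, and $\sigma\in\Pic_{X/S}(S)$ is ample, primitive and of square $2l$ on each geometric fibre. \'Etale locally on $S$, the section $\sigma$ is the class of a line bundle.

The stack $\Mcal_{2l}$ is a smooth Deligne--Mumford stack of finite type \cite[Ch.~5]{Huy}. The Hodge class $\lambda_1$ is the class of the line bundle $\pi_*\omega_{X/S}$.

\para\label{par:NL} Let $(X,L)$ be a complex point of $\Mcal_{2l}$ and let $X'\to X$ be the minimal resolution. The pullback of $L$, again denoted $L$, is nef. It is primitive, because a line bundle of degree zero on all exceptional curves descends to $X$. By an \emph{elliptic class of degree $d$} we mean a class $E\in\Pic(X')$ with $E^2=0$ and $E\cdot L=d$.

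For $d>0$, let $\Dcal_{d,1}$ be the locus where there is an elliptic class $E$ of degree $d$ such that $\ZZ L+\ZZ E$ is a primitive sublattice of $\Pic(X')$. We give it the reduced structure. It is a geometrically irreducible divisor, and at its very general point $\Pic(X')=\ZZ L\oplus\ZZ E$ (\cite[Prop.~1.3]{OG}; see also \cite[\S2]{LT}). This lattice has discriminant $-d^2$, so the divisors $\Dcal_{d,1}$ are distinct. They are stable under $\operatorname{Aut}(\CC)$, hence defined over $\QQ$.

\begin{lm}\label{lm:prim}
Let $d\in\{1,2,3\}$. Then $(X,L)$ has an elliptic class of degree $d$ if and only if it lies in $\Dcal_{d,1}\cup\Dcal_{1,1}$.
\end{lm}
\begin{proof}
If $E$ is elliptic of degree $1$, then $dE$ is elliptic of degree $d$. This gives one implication.

Conversely, let $E$ be elliptic of degree $d$, and suppose that $\ZZ L+\ZZ E$ is not primitive. Then $d$ is prime and the saturation has discriminant $-1$. Being even, the saturation has a basis $e,e'$ with $e^2=e'^2=0$ and $e\cdot e'=1$. Write $L=ae+be'$. The integers $a,b$ are coprime and $ab=l$ is a prime power, so one of them is $\pm1$. Hence one of $\pm e,\pm e'$ is elliptic of degree $1$. Together with $L$ it spans a unimodular, and therefore primitive, sublattice.
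\end{proof}

The divisors are sometimes defined without the primitivity condition, as in \cite{MP,DL19}. By the lemma this only adds multiples of $[\Dcal_{1,1}]$ to $[\Dcal_{2,1}]$ and $[\Dcal_{3,1}]$, so the two versions of the theorem are equivalent.

\subsection{Projective models}

\para\label{par:SD} For a complex point $(X,L)$ of $\Mcal_{2l}$, Riemann--Roch and vanishing give $h^0(L^{\otimes m})=lm^2+2$ for $m>0$. We use the following results of Saint-Donat \cite[\S2.7, Cor.~3.2, Thms.~5.2, 6.1, 7.2]{SD}; see also \cite[Ch.~2]{Huy}.
\begin{enumerate}
\item If there is no elliptic class of degree $1$ or $2$, then $|L|$ embeds $X$ in $\PP^{l+1}$ as a projectively normal surface.
\item If in addition $l=4$ and there is no elliptic class of degree $3$, then the homogeneous ideal of $X$ is generated by quadrics.
\end{enumerate}
The other exceptions listed in \cite{SD} have $L$ divisible by $2$ or $L^2=10$, so they do not occur here.

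\begin{lm}\label{lm:cubic}
Suppose that $L$ is very ample on $X$ and that $E$ is an elliptic class of degree $d\in\{1,2,3\}$. Then $d=3$, and $X\subset\PP^{l+1}$ contains a smooth plane cubic. Every quadric containing $X$ contains the plane of this cubic.
\end{lm}
\begin{proof}
As $L$ is nef, $-E$ is not effective, and Riemann--Roch gives $h^0(E)\geq2$. So the members of $|E|$ cover $X'$. A complex K3 surface is not covered by rational curves, hence some member has a component $C$ which is not rational.

The curve $C$ is not exceptional, so it maps birationally onto a curve in $X$ of degree $C\cdot L\leq d\leq 3$. An integral curve of degree at most $3$ which is not rational is a smooth plane cubic. The last assertion holds because no conic contains such a cubic.
\end{proof}

\begin{prop}\label{prop:locus}
Put $J=\{1,2\}$ if $l=2,3$, and $J=\{1,2,3\}$ if $l=4$. A complex point $(X,L)$ of $\Mcal_{2l}$ is isomorphic to $(X_f,\Ocal(1))$ for some $f\in\Vo$ if and only if it lies outside $\bigcup_{d\in J}\Dcal_{d,1}$.
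\end{prop}
\begin{proof}
By Lemma \ref{lm:cubic}, a surface $X_f$ has no elliptic class of degree $1$ or $2$. For $l=4$ it has none of degree $3$, since it is cut out by quadrics and contains no plane.

Conversely, let $(X,L)$ lie outside the union. By Lemma \ref{lm:prim} we may apply \eqref{par:SD}. For $l=2$ we find that $X$ is a quartic. For $l=4$ the ideal of $X$ is generated by $21-18=3$ quadrics.

For $l=3$ we have $h^0(L^{\otimes2})=14<15$, so $X$ lies on a quadric $f_1$, which is irreducible because $X$ spans $\PP^4$. The cubics through $X$ form a space of dimension $35-29=6$, so one of them, say $f_2$, is not a multiple of $f_1$. The complete intersection $X_f$ is unmixed, contains $X$ and has the same degree. Hence $X=X_f$.
\end{proof}

\section{The Picard groups of $\Mcal_4$, $\Mcal_6$ and $\Mcal_8$}\label{sec:Pic}

We identify $[\Vo/G]$ with an open substack of $\Mcal_{2l}$ and interpret the characters $\chi$ and $\delta$. The main result, Theorem \ref{thm:main}, then follows by excision.

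\subsection{The open substack of complete intersections}

\para For $f\in\Vo$, adjunction and \eqref{par:koszul} show that $X_f$ is a K3 surface with at most rational double points, and $\Ocal(1)$ has square $2l$.

The class $\Ocal(1)$ is primitive. Indeed, $X_f$ is a deformation retract of a neighbourhood in $\PP^n(\CC)$, and this neighbourhood contains a smooth $X_{f'}$. By the Lefschetz hyperplane theorem $H_2(X_{f'},\ZZ)\to H_2(\PP^n,\ZZ)$ is onto. So the same holds for $X_f$, and $\Ocal(1)$ has degree $1$ on some $2$-cycle of $X_f$.

The group $G$ acts on the polarized family of the $X_f$, by acting on $\PP^n$ through $\PGL_{n+1}$. We obtain a morphism $j\colon[\Vo/G]\to\Mcal_{2l}$.

\begin{prop}\label{prop:open}
The morphism $j$ is an isomorphism onto $\Ucal:=\Mcal_{2l}\setminus\bigcup_{d\in J}\Dcal_{d,1}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:locus}, the image of $j$ on points is $\Ucal$. It remains to show that $j$ is fully faithful, and that every family in $\Ucal$ is \'etale locally of the form $X_f$.

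Let $f,f'\in\Vo(R)$ and let $\varphi\colon X_f\to X_{f'}$ be an isomorphism of polarized families. We must show that $\varphi$ is induced by a unique $g\in G(R)$ with $gf=f'$, and we may work locally on $\Spec R$. Then there is an isomorphism $\varphi^*\Ocal(1)\simeq\Ocal(1)$, unique up to $R^*$. By \eqref{par:koszul} the coordinates are a basis of $H^0(\Ocal(1))$ on both families. So $\varphi$ is induced by a unique element of $\PGL_{n+1}(R)$, which we lift locally to a matrix $A$.

Now $f'$ and $f\circ A^{-1}$ define the same subscheme. By \eqref{par:koszul} they generate the same ideal, and $f'=B\cdot(f\circ A^{-1})$ for a unique matrix $B$ of forms of degrees $d_i-d_j$. Exchanging the two systems of generators shows that $B$ is invertible. Thus $g=(B,A)$ induces $\varphi$, and it is unique by the exact sequence in \eqref{par:G}.

Next, let $(X\to S,\sigma)$ be a family in $\Ucal$, with $S$ of finite type, and let $y\in S$. We replace $S$ by \'etale neighbourhoods of $y$ as needed, so we may assume $\sigma=[L]$. A basis of $H^0(X_y,L_y)$ embeds $X_y$ in $\PP^n$ as a complete intersection of type $(d_1,\dots,d_r)$. This holds over the residue field of $y$, since the degrees of the minimal generators of an ideal do not change under field extension.

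As $H^1(X_y,L_y)=0$, the basis lifts to sections of $L$ by cohomology and base change. After shrinking $S$, these sections embed $X$ in $\PP^n_S$. The ideal sheaf $\Ical_X$ is flat over $S$ and $H^1(\Ical_{X_y}(d_i))=0$, so the equations of $X_y$ lift in the same way to sections $f_i$ of $\Ical_X(d_i)$. By Nakayama's lemma and properness, they generate $\Ical_X$ after shrinking $S$ again. Hence $X=X_f$.
\end{proof}

\begin{lm}\label{lm:gen}
On $\Ucal$ we have $[\Lcal_\chi]=\lambda_1$. If $l=3$, we also have $[\Lcal_\delta]=[\Dcal_{3,1}]$.
\end{lm}
\begin{proof}
Let $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$. By adjunction, the residue
\[ \theta_f=\operatorname{Res}\frac{\Omega}{f_1\cdots f_r}\in H^0(X_f,\omega_{X_f}) \]
trivializes the pullback of the Hodge bundle to $\Vo$. A change of coordinates $A$ multiplies $\Omega$ by $\det(A)$, and a change of equations $B$ divides the residue by $\det(B)$. So for $g=(B,A)$ we have $A^*\theta_{gf}=\chi(g)^{-1}\theta_f$. In other words $g$ sends $\theta_f$ to $\chi(g)\theta_{gf}$, which is the first claim.

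Let $l=3$, and let $\Delta(f)$ be the determinant of the symmetric $5\times5$ matrix of the quadric $f_1$. It is an irreducible polynomial. It satisfies $\Delta(gf)=\delta(g)\Delta(f)$, so it is a section of $\Lcal_\delta$.

The divisor $\Dcal_{3,1}$ meets $\Ucal$, being distinct from $\Dcal_{1,1}$ and $\Dcal_{2,1}$. As $\Vo\to\Ucal$ is smooth and surjective, its preimage is a nonempty reduced divisor in $\Vo$. At every point of this preimage, the quadric $f_1$ contains a plane by Lemma \ref{lm:cubic}. A quadric in $\PP^4$ which contains a plane is singular. So the preimage is contained in the integral divisor $\{\Delta=0\}$, and therefore equals it.
\end{proof}

\subsection{Excision}

\begin{thm}\label{thm:main}
The group $\Pic(\Mcal_{2l})$ is free. A basis is $\lambda_1,[\Dcal_{1,1}],[\Dcal_{2,1}]$ for $l=2$, and $\lambda_1,[\Dcal_{1,1}],[\Dcal_{2,1}],[\Dcal_{3,1}]$ for $l=3,4$.
\end{thm}
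\begin{proof}
The stack $\Mcal_{2l}$ is smooth, and the complement of $\Ucal$ is the union of the distinct prime divisors $\Dcal_{d,1}$ with $d\in J$. So we have the excision sequence
\[ \Gamma(\Ucal,\Ocal^*)\xrightarrow{\ \operatorname{div}\ }\bigoplus_{d\in J}\ZZ\cdot\Dcal_{d,1}\longrightarrow\Pic(\Mcal_{2l})\longrightarrow\Pic(\Ucal)\longrightarrow0. \]
By Proposition \ref{prop:open}, an invertible function on $\Ucal$ is a $G$-invariant invertible function on $\Vo$. It is constant by Lemma \ref{lm:units}. Hence the first arrow is zero and the second is injective.

By Proposition \ref{prop:char} and Lemma \ref{lm:gen}, the group $\Pic(\Ucal)$ is freely generated by the restriction of $\lambda_1$ if $l=2,4$, and by the restrictions of $\lambda_1$ and $[\Dcal_{3,1}]$ if $l=3$. These classes, together with the $[\Dcal_{d,1}]$ for $d\in J$, therefore form a basis of $\Pic(\Mcal_{2l})$.
\end{proof}

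\section{Some divisor classes}\label{sec:comp}

As a complement, we show how to read off the class of a divisor on $\Ucal$ from the degrees of its equation. We apply this to the divisors considered in \cite[\S4]{DL19}. The degrees themselves are well known.

\subsection{Singular surfaces}

\para\label{par:deg} Let $Z\subset\Ucal$ be a reduced divisor. Then $\Ocal(Z)=\Lcal_\psi$ for some $\psi$, and by Lemma \ref{lm:units} its canonical section is a squarefree polynomial $F$ on $V$. Let $e_i$ be the degree of $F$ in $f_i$. Comparing $\psi$ with $\chi$ and $\delta$ on the diagonal matrices of $H$ gives
\[ [Z]=e_1\lambda_1\quad(l=2,4),\qquad [Z]=e_2\lambda_1+\frac{e_1-e_2}{5}\,[\Dcal_{3,1}]\quad(l=3). \]

\begin{prop}
Let $\Dcal_{0,0}$ be the reduced divisor of singular surfaces. For $l=2,3,4$ respectively, its class on $\Ucal$ is
\[ 108\lambda_1,\qquad 98\lambda_1-4[\Dcal_{3,1}],\qquad 80\lambda_1. \]
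\end{prop}
\begin{proof}
As $F$ is squarefree, $e_i$ is the number of singular members in a general pencil on the threefold $Y$ of Lemma \ref{lm:units}. The base curve has Euler number $-2ld_i^2$, and each node lowers the Euler number of a K3 surface from $24$ to $23$. Computing the Euler number of the total space of the pencil in two ways gives
\[ e_i=48+2ld_i^2-\chi_{\mathrm{top}}(Y). \]
We have $\chi_{\mathrm{top}}(Y)=4,-6,4,0$ when $Y$ is $\PP^3$, a cubic, a quadric, or an intersection of two quadrics. So $e_1=108$ for $l=2$, $(e_1,e_2)=(78,98)$ for $l=3$, and $e_1=80$ for $l=4$. Now apply \eqref{par:deg}.
\end{proof}

For $l=3$, the formula stated in \cite{DL19} is $78[\Dcal_{3,1}]+98\lambda_1$. Its coefficients are the degrees $e_1,e_2$, before the change of basis in \eqref{par:deg}.

\subsection{Quartics containing a line}

\begin{prop}
For $l=2$ we have $[\Dcal_{3,1}]=320\lambda_1$ on $\Ucal$.
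\end{prop}
\begin{proof}
The pairs consisting of a quartic and a line on it form a $\PP^{29}$-bundle $W$ over the Grassmannian of lines in $\PP^3$, so $W$ is irreducible of dimension $33$. A quartic in $\Dcal_{3,1}$ contains a plane cubic by Lemma \ref{lm:cubic}, hence also the residual line. So the image of $W$ in $\PP(V)=\PP^{34}$ is the hypersurface defined by $\Dcal_{3,1}$. Quartics with two skew lines, or two incident lines, depend on at most $8+24$, or $7+25$, parameters. So $W$ is birational to its image.

Let $T$ be the tautological subbundle on the Grassmannian, and put $c_i=c_i(T^\vee)$. As $W$ is the zero scheme of a regular section of $\Ocal(1)\boxtimes\Sym^4T^\vee$, its image has degree $\int c_4(\Sym^4T^\vee)$. The splitting principle gives
\[ c(\Sym^4T^\vee)=(1+2c_1)(1+4c_1+16c_2)(1+4c_1+3c_1^2+4c_2). \]
The term of degree four is $24c_1^4+208c_1^2c_2+64c_2^2$. Since $\int c_1^4=2$ and $\int c_1^2c_2=\int c_2^2=1$, the degree is $320$. Now apply \eqref{par:deg}.
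\end{proof}

\end{document}
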